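\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tj}{\tilde{\jmath}}

\begin{document}

\title{\textbf{General amplitudes of oscillator and winding states on the two-dimensional black hole}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the duality between oscillator and winding states on the Euclidean two-dimensional black hole conjectured by Giveon, Itzhaki and Kutasov. It has been verified for special 3-point functions and for tree-level amplitudes with maximal winding violation. We derive it for tree-level amplitudes with any number of external states, any winding violation of either sign, and independent left and right oscillator levels. The dual vertex operators differ by a single factor, which we give exactly in $\alpha'$. A separate path integral derivation yields the same identity, with the same factor, at every genus. As an application, we express amplitudes with any number of oscillator states through Liouville theory, and obtain their 3-point couplings to tachyons in closed form for general kinematics.
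\end{abstract}

\newpage

\section{Introduction}

The two-dimensional black hole \cite{Witten,Mandal} is one of the few black hole backgrounds on which string theory can be solved at finite $\alpha'$. Its Euclidean section, the cigar, is described by the $SL(2,\mathbb R)/U(1)$ gauged Wess-Zumino-Witten (WZW) model at level $k$. By the Fateev-Zamolodchikov-Zamolodchikov (FZZ) duality \cite{FZZ,KKK,HS}, this model is equivalent to sine-Liouville theory. The graviton mode that closes the cigar is thereby tied to a tachyon wound once around Euclidean time.

Giveon, Itzhaki and Kutasov \cite{GIK} proposed that a whole family of bound states has two such descriptions. Let $\Phi_{j,m,\bar m}$ be the primaries of the $\hat{sl}(2)_k$ current algebra, and let $X$ be the boson that implements the gauging. Their generalized FZZ duality identifies the oscillator operator
\begin{equation}
\tilde V_{\ell,\bar\ell}=(J^+_{-1})^{\ell}(\bar J^+_{-1})^{\bar\ell}\,
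\Phi_{\frac{\ell+\bar\ell}{2}-1,-\frac{\ell+\bar\ell}{2},-\frac{\ell+\bar\ell}{2}}\;
e^{\frac{i(\bar\ell-\ell)}{\sqrt{2k}}(X+\bar X)} \label{osc}
\end{equation}
with a tachyon operator $V_{j,m,\bar m}$ of winding number one. The proposal rests on an isomorphism between two representations of the current algebra \cite{MO1}, and on the assumption that these representations describe the same states. Isomorphic representations could in principle have different couplings, so the assumption has to be tested on amplitudes.

Giribet carried out the first test \cite{G1}. He compared 3-point functions with $\ell=\bar\ell$, in one winding sector and with a second external state of highest weight. He later treated tree-level $n$-point functions with $n-2$ oscillator operators and maximal winding violation \cite{G2}. To our knowledge this is the most general result on the conjecture. In those cases the amplitudes reduce to a single Liouville correlator. A general amplitude is instead a multiple integral of Liouville correlators, and the two sides of the duality contain different numbers of integrations.

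In this paper we remove these restrictions. We show that
\begin{equation}
\tilde V_{\ell,\bar\ell}=K_{\ell,\bar\ell}\;
V_{\frac{k-\ell-\bar\ell}{2}-1,\frac{k+\ell-\bar\ell}{2},\frac{k-\ell+\bar\ell}{2}} \label{main}
\end{equation}
with
\begin{equation}
K_{\ell,\bar\ell}=\nu^{\frac k2-\ell-\bar\ell}\,
\frac{\Gamma\big(\frac{\ell+\bar\ell-1}{k-2}\big)}{\Gamma\big(1-\frac{\ell+\bar\ell-1}{k-2}\big)}\,
\frac{\Gamma(k-\ell)\Gamma(k-\bar\ell)}{\Gamma^2(k-\ell-\bar\ell)},
\qquad
\nu=\pi M\,\frac{\Gamma\big(\frac1{k-2}\big)}{\Gamma\big(1-\frac1{k-2}\big)}, \label{K}
\end{equation}
where $M$ is the mass parameter of the black hole. The identity holds for any number of external states, any winding violation and any genus. It may be applied to several operators at once, including the charge conjugates of (\ref{osc}), and the other operators may be arbitrary current algebra descendants.

The underlying isomorphism is well known in string theory on AdS$_3$, where it is called the series identification. There its normalization is read from 2-point functions, and it has been studied in correlators of low multiplicity \cite{MO3,DE,IK}. It is an input to the recent treatment of tree-level $n$-point functions in \cite{MS}. Here it is derived from the $n$-point functions. We use an observation made for 4-point functions in \cite{G3}, that the identification corresponds to a Liouville reflection. Our main tool is the $H_3^+$-Liouville correspondence \cite{RT,Ribault,HS}, which was applied to the spectral flow operator in \cite{G4}.

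Sections 2 and 3 fix conventions and describe the states. In section 4 we relate the highest-weight operators of the two representations in all tree-level correlators of primaries. In section 5 we extend the relation to descendants, obtain (\ref{main}), and compute oscillator amplitudes. Section 6 treats higher genus. The tree-level argument starts from published exact correlators and the Ward identities. The higher genus argument is a path integral derivation, with the same standing as the derivation of FZZ duality in \cite{HS}.

\section{Strings on the cigar}

We take $k>3$ and set $b=1/\sqrt{k-2}$. In Wakimoto variables, with $d^2z$ the Lebesgue measure, the WZW action is
\begin{equation}
S=\frac1\pi\int d^2z\Big(\partial\phi\bar\partial\phi+\frac b4\sqrt g\,\mathcal R\phi+\beta\bar\partial\gamma+\bar\beta\partial\bar\gamma-\pi M\beta\bar\beta e^{2b\phi}\Big). \label{action}
\end{equation}
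The free propagators are $\phi(z)\phi(0)\sim-\log|z|$ and $\beta(z)\gamma(0)\sim-1/z$. The region far from the horizon is $\phi\to-\infty$. The currents
\begin{equation}
J^+=\beta,\qquad J^3=\beta\gamma+b^{-1}\partial\phi,\qquad
J^-=\beta\gamma^2+2b^{-1}\gamma\partial\phi-k\partial\gamma
\end{equation}
satisfy
\begin{equation}
[J^3_r,J^3_s]=-\tfrac k2r\delta_{r+s,0},\quad
[J^3_r,J^\pm_s]=\pm J^\pm_{r+s},\quad
[J^+_r,J^-_s]=-2J^3_{r+s}+kr\delta_{r+s,0}.
\end{equation}
We normalize the primaries, for which $m-\bar m\in\mathbb Z$, by their free field form
\begin{equation}
\Phi_{j,m,\bar m}=\gamma^{-1-j-m}\bar\gamma^{-1-j-\bar m}e^{2b(j+1)\phi}. \label{prim}
\end{equation}

The coset is obtained by adding $X$ and a pair of ghosts, and dressing each operator with the exponential of $X$ that cancels its $J^3_0$ and $\bar J^3_0$ charges \cite{BK}. The dressing depends only on these charges. An identity between WZW operators therefore implies the same identity on the cigar, and we can work in the WZW model.

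\section{String states}

Spectral flow by $w\in\mathbb Z$ units defines the modes $\tilde J^\pm_r=J^\pm_{r\mp w}$ and $\tilde J^3_r=J^3_r+\frac k2w\delta_{r,0}$. A flowed primary $\Phi^w_{j,m,\bar m}$ is annihilated by all $\tilde J^a_{r>0}$, and obeys
\begin{equation}
\tilde J^\pm_0\Phi^w_{j,m,\bar m}=\big(m\pm(j+1)\big)\Phi^w_{j,m\pm1,\bar m},\qquad
\tilde J^3_0\Phi^w_{j,m,\bar m}=m\,\Phi^w_{j,m,\bar m}. \label{zero}
\end{equation}
The Sugawara construction gives
\begin{equation}
(k-2)\,\partial\Phi^w_{j,m,\bar m}=\Big[\tilde J^+_{-1}\tilde J^-_0+\tilde J^-_{-1}\tilde J^+_0+\big((k-2)w-2m\big)J^3_{-1}\Big]\Phi^w_{j,m,\bar m}. \label{KZ}
\end{equation}
The same equations hold for the right-movers. Charge conjugation acts by $J^\pm\to-J^\mp$, $J^3\to-J^3$ and $(m,\bar m,w)\to(-m,-\bar m,-w)$.

A tachyon with momentum $p=\bar m-m$ and winding number $\omega=(m+\bar m)/k$ is represented by
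\begin{equation}
V_{j,m,\bar m}=\Phi^{\omega}_{j,m,\bar m}\,e^{\frac{ip}{\sqrt{2k}}(X+\bar X)}.
\end{equation}
The winding violation of an amplitude is then its total spectral flow.

Bound states come from the discrete series, whose extremal operators we denote by
\begin{equation}
\Phi^w_{j,\pm}=\Phi^w_{j,\pm(j+1),\pm(j+1)}.
\end{equation}
As usual, their correlators are defined by analytic continuation. We first send $m=\bar m$ to $\pm(j+1)$ at generic $j$, and then continue in $j$. With this order of limits, $\Phi^0_{j,-}$ is the operator $e^{2b(j+1)\phi}$ for all $j$.

Define
\begin{equation}
\tj=\frac k2-2-j,\qquad\text{so that}\qquad b^2(2j+1)+b^2(2\tj+1)=1. \label{tj}
\end{equation}
By (\ref{zero}), both $\mathcal O=\Phi^0_{j,-}$ and $\mathcal O=\Phi^1_{\tj,+}$ satisfy
\begin{equation}
J^+_{r\ge0}\mathcal O=J^-_{r\ge1}\mathcal O=J^3_{r\ge1}\mathcal O=0,\qquad J^3_0\mathcal O=-(j+1)\mathcal O. \label{hw}
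\end{equation}
This is the origin of the isomorphism. In the sector $w=1$ we have $J^+_{-1}=\tilde J^+_0$, so
\begin{equation}
(J^+_{-1})^\ell(\bar J^+_{-1})^{\bar\ell}\,\Phi^1_{\tj,+}
=(2\tj+2)_\ell\,(2\tj+2)_{\bar\ell}\;\Phi^1_{\tj,\tj+1+\ell,\tj+1+\bar\ell}, \label{raise}
\end{equation}
where $(x)_\ell=\Gamma(x+\ell)/\Gamma(x)$. At $j=(\ell+\bar\ell)/2-1$, this is the winding operator in (\ref{main}) without its dressing.\footnote{Our assignment of $m$ and $\bar m$ is interchanged relative to \cite{G1}. This does not affect the case $\ell=\bar\ell$ computed there.} The same modes acting on $\Phi^0_{j,-}$ give (\ref{osc}). These states are normalizable for $1<\ell+\bar\ell<k-1$.

It thus suffices to show that $\Phi^0_{j,-}$ and $\Phi^1_{\tj,+}$ are proportional, with one and the same coefficient, in all correlators of primaries and currents.

\section{Tree-level amplitudes}

We first state the results that we use. Let $V^L_\alpha=e^{2\alpha\varphi}$ be the primaries of Liouville theory with potential $Me^{2b\varphi}$. Their dimensions are $\alpha(Q_L-\alpha)$, with $Q_L=b+1/b$. Consider $n$ flowed primaries with total flow $W=\sum_iw_i$ in the range $0\le W\le n-2$. Their correlator on the sphere is \cite{RT,Ribault,HS}
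\begin{multline}
\Big\langle\prod_{i=1}^n\Phi^{w_i}_{j_i,m_i,\bar m_i}(z_i)\Big\rangle
=\frac{\kappa^W}{s!}\int\prod_{a=1}^s\frac{d^2y_a}{\pi}\;|\Theta|^k
\prod_{i=1}^nN^{j_i}_{m_i,\bar m_i}\,\mu_i^{m_i}\bar\mu_i^{\bar m_i}\\
\times\Big\langle\prod_{i=1}^nV^L_{\alpha_i}(z_i)\prod_{a=1}^sV^L_{-\frac1{2b}}(y_a)\Big\rangle , \label{RT}
\end{multline}
where $s=n-2-W$ and
\begin{gather}
\alpha_i=b(j_i+1)+\frac1{2b},\qquad
N^j_{m,\bar m}=\frac{\Gamma(-j-\bar m)}{\Gamma(1+j+m)},\\
\mu_i=\prod_a(z_i-y_a)\prod_{i'\ne i}(z_i-z_{i'})^{w_{i'}-1},\qquad
\Theta=\frac{\prod_{i<i'}z_{ii'}^{\,1-w_iw_{i'}}\prod_{a<a'}y_{aa'}}{\prod_{i,a}(z_i-y_a)}. \label{mu}
\end{gather}
We have omitted an overall constant and the delta function that imposes $\sum m_i=\sum\bar m_i=kW/2$. Correlators with $W<0$ follow by charge conjugation, and those with $|W|>n-2$ vanish. Multiplied by the correlator of $X$, (\ref{RT}) is equation (3.8) of \cite{HS}, and depends on the $w_i$ only through $W$. The constant $\kappa$ is independent of the momenta. It was left undetermined in \cite{Ribault}, and we fix it below.

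From Liouville theory \cite{ZZ,Teschner} we need the reflection relation
\begin{equation}
V^L_\alpha=R(\alpha)V^L_{Q_L-\alpha},\qquad
R(\alpha)=-\nu^{-x}\frac{\Gamma(1+x)\Gamma(1+b^2x)}{\Gamma(1-x)\Gamma(1-b^2x)},\qquad x=\frac{2\alpha-Q_L}{b}, \label{refl}
\end{equation}
and the degenerate operator product
\begin{equation}
V^L_{-\frac1{2b}}(y)V^L_\alpha(0)=|y|^{\frac{2\alpha}b}\big[V^L_{\alpha-\frac1{2b}}+\dots\big]
+c(\alpha)\,|y|^{\frac{2(Q_L-\alpha)}b}\big[V^L_{\alpha+\frac1{2b}}+\dots\big]. \label{OPE}
\end{equation}
The dots denote descendants, and the value of $c(\alpha)$ will not matter.

We begin with the convergence of (\ref{RT}). Suppose that $q$ of the $y_a$ approach an operator with labels $(j,m,\bar m)$, at distances of order $\rho$. By (\ref{OPE}), the cluster fuses into the momenta $\alpha-t/2b$ with $t=q,q-2,\dots,-q$. Adding the Liouville dimensions, the explicit powers in (\ref{RT}) and the measure, one finds that this channel contributes $\int d\rho\,\rho^{2E_{q,t}-1}$, where
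\begin{equation}
E_{q,t}=\frac q2(m+\bar m+q)+t\Big(j+\frac12\Big)+\frac{k-2}4(q^2-t^2). \label{E}
\end{equation}
A cluster of $q\ge2$ of the $y_a$ alone has the exponents
\[
\tfrac k4\big[q(q+2)-t(t+2)\big]+\tfrac12t(t+1)-1,\qquad t=q,q-2,\dots\ge0,
\]
which are all positive. Infinity is a regular point, since the integrand decays as $|y_a|^{-4}$. The integral therefore converges absolutely when all the exponents (\ref{E}) have positive real part. Elsewhere it is defined by continuation.

From now on, let
\[
\mathcal X=\prod_{i=1}^n\Phi^{w_i}_{j_i,m_i,\bar m_i}(z_i)
\]
be a product of $n\ge2$ spectators with generic labels and total flow $W$. Insert one more operator $\Phi^w_{j,m,m}(z_0)$, with $m=-j-1+\epsilon$ and $0\le W+w\le n-2$. There are then $s=n-1-W-w\ge1$ integrations. We work near the locus
\begin{equation}
-1<\mathrm{Re}\,j<-\tfrac12,\qquad \mathrm{Re}\,j_i=-\tfrac12,\qquad \mathrm{Re}(m_i+\bar m_i)>0,
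\end{equation}
which is compatible with charge conservation for small $\epsilon>0$. The exponents at the spectators have positive real part. At $z_0$ they are
\begin{equation}
E_{q,t}=q\epsilon+\frac{q(q-1)}2-(q-t)\Big(j+\frac12\Big)+\frac{k-2}4(q^2-t^2).
\end{equation}
As $\epsilon\to0$, their real parts all stay positive, with the single exception $E_{1,1}=\epsilon$.

The prefactor $N^j_{m,m}=\Gamma(1-\epsilon)/\Gamma(\epsilon)$ vanishes like $\epsilon$. The limit therefore comes only from the regions where one point $y_a$ approaches $z_0$ in the first channel of (\ref{OPE}). There are $s$ such regions, which turns $1/s!$ into $1/(s-1)!$.

Take $a=s$. Let primes denote the quantities (\ref{mu}) of the correlator in which $y_s$ is absent and $w$ is replaced by $w+1$. As $y_s\to z_0$,
\begin{equation}
\mu_i\to\mu_i',\qquad \mu_0\simeq(z_0-y_s)\,\mu_0',\qquad
|\Theta|\simeq\frac{|\mu_0'|}{|z_0-y_s|}\,|\Theta'|.
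\end{equation}
The total power of $|z_0-y_s|$ is $2m-k+2\alpha_0/b=2\epsilon-2$, and
\[
\frac{\epsilon}{\pi}\,|z_0-y_s|^{2\epsilon-2}\to\delta^2(z_0-y_s).
\]
The factor that remains at $z_0$ is
\begin{equation}
|\mu_0'|^{k-2j-2}\,V^L_{b(j+1)}(z_0)=R\big(b(j+1)\big)\,|\mu_0'|^{2(\tj+1)}\,V^L_{b(\tj+1)+\frac1{2b}}(z_0).
\end{equation}
Up to a constant, this is the factor that (\ref{RT}) assigns to $\Phi^{w+1}_{\tj,+}$. Hence
\begin{equation}
\big\langle\Phi^w_{j,-}\,\mathcal X\big\rangle=C(j)\,\big\langle\Phi^{w+1}_{\tj,+}\,\mathcal X\big\rangle,\qquad 0\le W+w\le n-2, \label{step}
\end{equation}
and the equality extends to general momenta by analyticity. Using (\ref{refl}) with $x=-2\tj-1$, and then (\ref{tj}), the coefficient is
\begin{equation}
C(j)=\frac{R\big(b(j+1)\big)}{\kappa\,N^{\tj}_{\tj+1,\tj+1}}
=\frac{k-2}{\kappa}\,\nu^{2\tj+1}\,\frac{\Gamma\big(b^2(2j+1)\big)}{\Gamma\big(b^2(2\tj+1)\big)}. \label{C}
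\end{equation}

We use (\ref{step}) twice. First we set $w=0$. Then we set $w=-1$, exchange $j$ with $\tj$, and take the charge conjugate. This gives
\begin{align}
\big\langle\Phi^0_{j,-}\mathcal X\big\rangle&=C(j)\,\big\langle\Phi^1_{\tj,+}\mathcal X\big\rangle &&\text{for } 0\le W\le n-2, \label{plus}\\
\big\langle\Phi^0_{j,-}\mathcal X\big\rangle&=C(\tj)^{-1}\big\langle\Phi^1_{\tj,+}\mathcal X\big\rangle &&\text{for } 1-n\le W\le-1. \label{minus}
\end{align}
The two coefficients arise from different integrals, and an operator identity requires them to agree. By (\ref{C}), their ratio does not depend on $j$:
\begin{equation}
C(j)C(\tj)=(k-2)^2\,\nu^{k-2}/\kappa^2. \label{prod}
\end{equation}

We may thus evaluate the ratio at $j=-1$. There $\Phi^0_{j,-}$ is the identity, and $\Phi^1_{\tj,+}$ is the dimension zero operator $V_{\frac k2-1,\frac k2,\frac k2}$. Up to the reflection $j\to-1-j$, the latter is the conjugate identity of \cite{FZZ}. The FZZ definition of winding violating amplitudes is that this operator acts as a fixed multiple of the identity. So the ratio equals one, and
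\begin{equation}
\kappa=(k-2)\,\nu^{\frac k2-1},\qquad
C(j)=\nu^{\tj-j}\,\frac{\Gamma\big(b^2(2j+1)\big)}{\Gamma\big(b^2(2\tj+1)\big)}. \label{kappa}
\end{equation}
The sign of $\kappa$ is a convention, changed by $\Phi^w\to(-1)^w\Phi^w$. In another normalization, this constant was obtained from 3-point functions in \cite{McElgin}. The coefficient $C(j)$ is the factor used in the AdS$_3$ literature \cite{DE,IK}, converted to the normalization (\ref{prim}).

\section{Oscillator amplitudes}

Equations (\ref{plus}) and (\ref{minus}) do not yet cover oscillator states. For $W\le-2$, an insertion of $J^+$ is not determined by its poles, so contour deformation does not reduce it to correlators of primaries. We close this gap with (\ref{KZ}). The claim is that
\[
D=\Phi^0_{j,-}-C(j)\,\Phi^1_{\tj,+}
\]
has vanishing correlators with $\mathcal X$ and any number of currents, for every $W$.

Suppose first that $1-n\le W\le n-2$. We use induction on the total number of left and right moving currents. The case without currents is section 4. Assume that the claim holds for up to $L$ currents and all generic labels. Let $\mathcal J$ be a product of $L$ currents, and define
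\[
G^a(z)=\langle J^a(z)\,\mathcal J\,D(z_0)\,\mathcal X\rangle .
\]
An added right moving current is treated in the same way.

The poles of $G^a$ at the currents in $\mathcal J$ have coefficients with at most $L$ currents, so they vanish. The same is true of the poles of $G^3$ at $z_0$ and at the $z_i$. It is also true of the leading terms $(z-z_i)^{\pm w_i-1}$ of $G^\pm$, because (\ref{zero}) only shifts $m_i$. At $z_0$, (\ref{hw}) shows that $G^+$ is regular and $G^-$ has at most a simple pole. Finally, $G^a=O(z^{-2})$ at infinity. It follows that $G^3=0$, and that
\begin{equation}
f^+(z)=G^+(z)\prod_{i=1}^n(z-z_i)^{-w_i},\qquad
f^-(z)=(z-z_0)\,G^-(z)\prod_{i=1}^n(z-z_i)^{w_i}
\end{equation}
are polynomials with
\begin{equation}
\deg f^+\le-W-2,\qquad \deg f^-\le W-1.
\end{equation}

If $W\le0$, then $f^-=0$. Apply (\ref{KZ}) to the $i$-th spectator in $\langle\mathcal JD\mathcal X\rangle$. The derivative vanishes by the induction hypothesis. The terms with $J^3_{-1}$ and $\tilde J^-_{-1}$ vanish because $G^3=G^-=0$. The remaining term is a nonzero multiple of $(m_i-j_i-1)f^+(z_i)$, with $f^+$ evaluated at $m_i-1$. As the labels are generic and otherwise arbitrary, $f^+(z_i)=0$ for every $i$. Thus $f^+$ has $n$ zeros and degree at most $n-3$, so it vanishes. If $W\ge1$, then $f^+=0$, and the same reasoning gives $n$ zeros of $f^-$, whose degree is again at most $n-3$. This completes the induction.

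For the remaining values of $W$, each term of $D$ decouples separately. This is a form of the bound on winding violation \cite{FZZ,MO3}, and we give the short argument. For $W\ge n-1$, the function
\[
h(z)=(z-z_1)^{-w_1}\prod_{i\ge2}(z-z_i)^{1-w_i}
\]
is bounded at infinity. Let $A$ be the sum of the contour integrals $\oint hJ^+$ around $z_0,\dots,z_n$, acting on the tensor product of the modules of descendants. By the Ward identity, correlators vanish on the image of $A$.

Now $A=A_0+A_1$, where $A_0$ is a nonzero multiple of $\tilde J^+_0$ at $z_1$, and $A_1$ consists of modes of $J^+$ that annihilate the respective primaries. The adjoint action of $J^+$ is nilpotent, so $A_1$ is locally nilpotent. For the same reason $A_0$, which is invertible on generic primaries, is invertible on their descendants. Since $A_0$ and $A_1$ commute, $A$ is surjective, and all correlators vanish. For $W\le-n$, use $J^-$ with $h=(z-z_0)(z-z_1)^{w_1}\prod_{i\ge2}(z-z_i)^{1+w_i}$.

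We have shown that
\begin{equation}
\Phi^0_{j,-}=C(j)\,\Phi^1_{\tj,+} \label{ident}
\end{equation}
in every winding sector and in the presence of arbitrary currents. We integrate $\ell$ currents $J^+$ and $\bar\ell$ currents $\bar J^+$ around $z_0$, use (\ref{raise}), and continue to $j=(\ell+\bar\ell)/2-1$. The result is (\ref{main}), with
\begin{equation}
K_{\ell,\bar\ell}=C\Big(\frac{\ell+\bar\ell}2-1\Big)\,(k-\ell-\bar\ell)_\ell\,(k-\ell-\bar\ell)_{\bar\ell}.
\end{equation}
This equals (\ref{K}), and is finite and positive for all normalizable states when $M>0$. Charge conjugation gives the corresponding identity between $J^-$ oscillators and tachyons of winding number $-1$.

Currents may also be integrated around the spectators, and the labels of the spectators may be continued to discrete values. The limits at different points come from disjoint regions of (\ref{RT}), so they commute while the other labels are generic. Hence (\ref{main}) and its conjugate can be applied to any number of operators in one amplitude.

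We can now compute oscillator amplitudes. From (\ref{C}) and the definition of $N$,
\begin{equation}
\kappa\,K_{\ell,\bar\ell}\,N^{\tj}_{\tj+1+\ell,\tj+1+\bar\ell}=(-1)^{\bar\ell}R\big(b(j+1)\big). \label{KN}
\end{equation}
An operator with $w=1$ at a point $x$ changes neither $s$ nor the other $\mu_i$. Its own $\mu$ is
\[
B(x)=\prod_a(x-y_a)\prod_i(x-z_i)^{w_i-1},
\]
and it divides $|\Theta|$ by $|B(x)|$. For $n'$ oscillator states and $n$ tachyons, omitting the correlator of $X$, we therefore get
\begin{multline}
\Big\langle\prod_{r=1}^{n'}\tilde V_{\ell_r,\bar\ell_r}(x_r)\prod_{i=1}^nV_{j_i,m_i,\bar m_i}(z_i)\Big\rangle
=\frac{\kappa^W}{s!}\int\prod_{a=1}^s\frac{d^2y_a}{\pi}\,|\Theta|^k\prod_iN^{j_i}_{m_i,\bar m_i}\mu_i^{m_i}\bar\mu_i^{\bar m_i}\\
\times\prod_r(-1)^{\bar\ell_r}\Big(\frac{B(x_r)}{|B(x_r)|}\Big)^{\ell_r-\bar\ell_r}
\Big\langle\prod_rV^L_{\frac b2(\ell_r+\bar\ell_r)}(x_r)\prod_iV^L_{\alpha_i}(z_i)\prod_aV^L_{-\frac1{2b}}(y_a)\Big\rangle. \label{amp}
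\end{multline}
Here $W$, $s=n-2-W$, $\Theta$ and $\mu_i$ refer to the tachyons alone, so the oscillator states add no integrations over degenerate fields. The formula holds for $-n'\le W\le n-2$. The amplitude vanishes for larger $W$, and for smaller $W$ one uses (\ref{main}) with the conjugate of (\ref{RT}). The amplitudes of \cite{G2} are those with $n=2$ and $s=0$.

The coupling of one oscillator state to two generic tachyons is nonzero only for $W=0$ and $W=-1$. For $W=0$ it is given by (\ref{amp}) with no integral. For $W=-1$, place the operators at $0,1,\infty$, use the coordinate $1/z$ at infinity, and choose $w_2=0$, $w_3=-1$. The conjugate of (\ref{RT}), followed by a reflection, gives
\[
\big\langle\Phi^0_{j,-}\,\Phi^0_{j_2,m_2,\bar m_2}\,\Phi^{-1}_{j_3,m_3,\bar m_3}\big\rangle
=(-1)^{m_3-\bar m_3}C(j)\,C_L\big(b(\tj+1),\alpha_2,\alpha_3\big)\prod_{i=2,3}N^{j_i}_{-m_i,-\bar m_i},
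\]
where $C_L$ is the Liouville structure constant \cite{ZZ}. The Ward identity for $z^{-1}J^+(z)$ replaces each $J^+_{-1}$ by minus the sum of $\tilde J^+_0$ on the two tachyons. Expanding binomially, we find, up to the phase of the $X$ correlator,
\begin{multline}
\big\langle\tilde V_{\ell,\bar\ell}\,V_{j_2,m_2,\bar m_2}V_{j_3,m_3,\bar m_3}\big\rangle
=(-1)^{\ell+m_3-\bar m_3}\,C\Big(\frac{\ell+\bar\ell}2-1\Big)\,P_\ell(m_2,m_3)\,P_{\bar\ell}(\bar m_2,\bar m_3)\\
\times C_L\Big(\frac b2(k-\ell-\bar\ell),\alpha_2,\alpha_3\Big)\prod_{i=2,3}\frac{\Gamma(\bar m_i-j_i)}{\Gamma(1+j_i-m_i)}, \label{three}
\end{multline}
with the polynomials
\begin{equation}
P_\ell=\sum_{r=0}^\ell(-1)^r\binom\ell r(m_2+j_2+1)_r(m_2-j_2)_r\,(m_3+j_3+1)_{\ell-r}(m_3-j_3)_{\ell-r}.
\end{equation}
The configuration of \cite{G1} is $\ell=\bar\ell$ and $m_2=\bar m_2=-1-j_2$, where only the term $r=0$ survives.

Two comparisons test the coefficient (\ref{K}). The first is with the Coulomb gas computation of \cite{G1}. It was done at $\nu=-1$ and gave, for the normalization (\ref{osc}), the ratio
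\[
\frac{(k-2)^2\,\Gamma^2(k-\ell)}{2\ell-1}\,
\frac{\Gamma\big(\frac{2\ell-1}{k-2}\big)\Gamma(2\ell-k+1)}{\Gamma\big(-\frac{2\ell-1}{k-2}\big)\Gamma(k-2\ell)} .
\]
By Euler's reflection formula, this is $K_{\ell,\ell}$ times $-\pi(k-2)\nu^{-k/2}/\sin\pi k$. The whole dependence on $\ell$ agrees. A constant factor is expected, since the conjugate identity was not normalized in that computation.

The second comparison concerns the original FZZ duality. Winding conserving amplitudes scale as $M^{u}$, with $u=1-\sum_i(j_i+1)$. In sine-Liouville theory they contain $u/(k-2)$ powers of each of the two winding interactions. One therefore expects $M\tilde V_{1,1}=(k-2)\lambda\,V_{\frac k2-2,\frac k2,\frac k2}$, where $\lambda$ is the sine-Liouville coupling. Equation (\ref{K}) then gives $\lambda=\kappa/\pi$, that is,
\begin{equation}
\Big(\frac{\pi\lambda}{k-2}\Big)^2=\nu^{k-2}.
\end{equation}
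This is the relation between the couplings that Giveon and Kutasov found by a different method \cite{GK}.

\section{Loop amplitudes}

On a closed surface of genus $g$, we define correlators by the path integral with action (\ref{action}), following \cite{HS}. The fields $\beta$ and $\gamma$ couple to a flat $U(1)$ connection, which is integrated over in the coset. Spectral flow is imposed as a condition on $\beta$ at the insertion point.

In a local coordinate centered at that point, let $\sigma_0=1$ and
\begin{equation}
\sigma_w=\prod_{q=0}^{w-1}\pi\,\delta^2\Big(\frac{\partial^q\beta}{q!}\Big)\quad(w>0),\qquad
\sigma_w=\prod_{q=0}^{-w-1}\pi\,\delta^2\Big(\frac{\partial^q\gamma}{q!}\Big)\quad(w<0).
\end{equation}
These insertions impose $\beta=O(z^w)$. Let $\sigma_w(\mu)$ impose $\beta=\mu z^{w-1}+O(z^w)$ instead. For $w>0$ it is obtained by shifting the last delta function by $\mu$. For $w\le0$ it is $\sigma_w\exp[(\bar\mu\,\bar\partial^{|w|}\bar\gamma-\mu\,\partial^{|w|}\gamma)/|w|!]$. In both cases
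\begin{equation}
\sigma_w(0)=\sigma_w,\qquad \int\frac{d^2\mu}\pi\,\sigma_w(\mu)=\sigma_{w-1}. \label{sigma}
\end{equation}
The flowed primaries are
\begin{equation}
\Phi^w_{j,m,\bar m}=\kappa^wN^j_{m,\bar m}\int\frac{d^2\mu}\pi\,\mu^{j+m}\bar\mu^{j+\bar m}\,\sigma_w(\mu)\,e^{(2b(j+1)+w/b)\phi}. \label{flowed}
\end{equation}
For $w=0$ this is the Fourier representation of (\ref{prim}). For other $w$ it is the image of that representation under spectral flow, which sends $\beta\to z^w\beta$ and $\gamma\to z^{-w}\gamma$ and inserts $e^{w\phi/b}$. The operator $\Phi^w_{-1,0,0}$ is $\kappa^w$ times the twist field of \cite{HS}.

As in section 4, the limit $m=\bar m\to-j-1$ at $\mathrm{Re}\,j<-\frac12$ localizes the integral at $\mu=0$. The two relations (\ref{sigma}) then give
\begin{align}
\Phi^w_{j,-}&=\kappa^w\,\sigma_w\,e^{2a\phi}, & a&=b(j+1)+\frac w{2b},\label{op1}\\
\Phi^{w+1}_{\tj,+}&=\kappa^{w+1}N^{\tj}_{\tj+1,\tj+1}\,|\mu|^{2(2\tj+1)}\,\sigma_w\,e^{2\tilde a\phi}, & \tilde a&=b(\tj+1)+\frac{w+1}{2b},\label{op2}
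\end{align}
where $\mu$ now stands for the coefficient of $z^w$ in $\beta$.

Insert either operator at $z_0$ in an arbitrary correlator, and integrate over $\gamma$ and $\bar\gamma$. This restricts $\beta$ to meromorphic differentials and sets $\bar\beta=-\beta^*$. The two operators contain the same $\sigma_w$. The space of allowed differentials, its measure and the determinant of the $\beta\gamma$ system are therefore the same for both, and none of them has to be computed.

The configuration $\beta\equiv0$ leaves $\phi$ free, so it does not contribute at generic momenta. Any other $\beta$ is specified by its scale and its movable zeros $y_a$. Then $\mu\ne0$ unless some $y_a$ equals $z_0$. That locus has measure zero, and the integral converges near it by the local estimate of section 4.

For fixed $\beta$, the potential of $\phi$ is $M|\beta|^2e^{2b\phi}$. The shift
\[
\varphi=\phi+\frac1{2b}\log|\beta|^2
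\]
turns the $\phi$ integral into a Liouville correlator \cite{HS}. The kinetic term produces $e^{-w\varphi/b}$ at $z_0$, together with factors that depend only on $\beta$ and the metric. The exponential at $z_0$ thus becomes
\begin{equation}
e^{2a\phi(z_0)}\;\longrightarrow\;|\mu|^{-2a/b}\,V^L_{a-\frac w{2b}}(z_0),
\end{equation}
times a factor independent of $a$. By (\ref{tj}),
\begin{equation}
\frac{\tilde a-a}b=2\tj+1,\qquad
a-\frac w{2b}=b(j+1),\qquad
\tilde a-\frac w{2b}=Q_L-b(j+1).
\end{equation}
The first equation shows that (\ref{op1}) and (\ref{op2}) carry the same power of $|\mu|$. The other two show that their Liouville operators are related by (\ref{refl}), which is a local relation and holds on every surface. The two integrands are therefore proportional for each $\beta$, and
\begin{equation}
\Phi^w_{j,-}=\frac{R\big(b(j+1)\big)}{\kappa\,N^{\tj}_{\tj+1,\tj+1}}\;\Phi^{w+1}_{\tj,+}. \label{genus}
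\end{equation}
The coefficient does not depend on $g$. Comparing with (\ref{C}) at $g=0$ shows that the constant $\kappa$ in (\ref{flowed}) is the one in (\ref{kappa}). The coefficient is thus $C(j)$.

For $w=0$, the oscillators multiply the integrand by $\beta^\ell\bar\beta^{\bar\ell}=(-1)^{\bar\ell}\mu^\ell\bar\mu^{\bar\ell}$. In (\ref{flowed}), this power of $\mu$ and $\bar\mu$ raises $m$ by $\ell$ and $\bar m$ by $\bar\ell$. Using (\ref{KN}) for the constant, we recover (\ref{main}) and (\ref{K}) at genus $g$.

For $w=-1$, with $j$ and $\tj$ exchanged, (\ref{genus}) reads $\Phi^0_{j,+}=C(j)\,\Phi^{-1}_{\tj,-}$. The derivation placed no condition on the insertions away from $z_0$, so we may integrate currents $J^-$ and $\bar J^-$ around that point. This gives the charge conjugate of (\ref{main}).

All these identities hold at fixed worldsheet moduli, as equalities of meromorphic functions of the external momenta. We have not studied the convergence of the integrals over moduli. At exceptional momenta where a correlator has to be defined by a limit, the same limit must be taken on both sides. With this understanding, the oscillator and winding operators have equal amplitudes, up to the factor (\ref{K}), at each order of string perturbation theory.

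\begin{thebibliography}{99}

\bibitem{Witten} E.~Witten, ``On string theory and black holes,'' Phys.\ Rev.\ D {\bf 44}, 314 (1991).

\bibitem{Mandal} G.~Mandal, A.~M.~Sengupta and S.~R.~Wadia, ``Classical solutions of two-dimensional string theory,'' Mod.\ Phys.\ Lett.\ A {\bf 6}, 1685 (1991).

\bibitem{FZZ} V.~Fateev, A.~Zamolodchikov and Al.~Zamolodchikov, unpublished.

\bibitem{KKK} V.~Kazakov, I.~K.~Kostov and D.~Kutasov, ``A matrix model for the two-dimensional black hole,'' Nucl.\ Phys.\ B {\bf 622}, 141 (2002).

\bibitem{HS} Y.~Hikida and V.~Schomerus, ``The FZZ-duality conjecture: a proof,'' JHEP {\bf 0903}, 095 (2009), arXiv:0805.3931.

\bibitem{GIK} A.~Giveon, N.~Itzhaki and D.~Kutasov, ``Stringy horizons II,'' arXiv:1603.05822.

\bibitem{MO1} J.~M.~Maldacena and H.~Ooguri, ``Strings in AdS$_3$ and the SL(2,R) WZW model. Part 1: The spectrum,'' J.\ Math.\ Phys.\ {\bf 42}, 2929 (2001).

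\bibitem{G1} G.~Giribet, ``Scattering of low lying states in the black hole atmosphere,'' arXiv:1606.06919.

\bibitem{G2} G.~Giribet, ``Stringy horizons and generalized FZZ duality in perturbation theory,'' arXiv:1611.03945.

\bibitem{MO3} J.~M.~Maldacena and H.~Ooguri, ``Strings in AdS$_3$ and the SL(2,R) WZW model. Part 3: Correlation functions,'' Phys.\ Rev.\ D {\bf 65}, 106006 (2002).

\bibitem{DE} A.~Dei and L.~Eberhardt, ``String correlators on AdS$_3$: three-point functions,'' arXiv:2105.12130.

\bibitem{IK} S.~Iguri and N.~Kovensky, ``On spectrally flowed local vertex operators in AdS$_3$,'' arXiv:2208.00978.

\bibitem{MS} N.~M.~McStay and S.~Seet, ``Unflowing spectral flow in AdS$_3$,'' arXiv:2612.17034.

\bibitem{G3} G.~Giribet, ``On spectral flow symmetry and Knizhnik-Zamolodchikov equation,'' hep-th/0508019.

\bibitem{RT} S.~Ribault and J.~Teschner, ``$H_3^+$-WZNW correlators from Liouville theory,'' JHEP {\bf 0506}, 014 (2005).

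\bibitem{Ribault} S.~Ribault, ``Knizhnik-Zamolodchikov equations and spectral flow in AdS$_3$ string theory,'' hep-th/0507114.

\bibitem{G4} G.~Giribet, ``A note on the spectral flow operator,'' arXiv:1907.04439.

\bibitem{BK} M.~Bershadsky and D.~Kutasov, ``Comment on gauged WZW theory,'' Phys.\ Lett.\ B {\bf 266}, 345 (1991).

\bibitem{ZZ} A.~B.~Zamolodchikov and Al.~B.~Zamolodchikov, ``Structure constants and conformal bootstrap in Liouville field theory,'' Nucl.\ Phys.\ B {\bf 477}, 577 (1996).

\bibitem{Teschner} J.~Teschner, ``Liouville theory revisited,'' hep-th/0104158.

\bibitem{McElgin} W.~McElgin, ``Notes on the SL(2,R) CFT,'' arXiv:1511.07256.

\bibitem{GK} A.~Giveon and D.~Kutasov, ``Notes on AdS$_3$,'' hep-th/0106004.

\end{thebibliography}

\end{document}
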